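\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amscd,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\wtilde}{\widetilde}
\newcommand{\what}{\widehat}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }
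\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Decomposing the tangent sheaf]{A short proof of the decomposition of the
  tangent sheaf for singular spaces with trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Greb, Kebekus and Peternell showed that a projective variety with canonical
  singularities and numerically trivial canonical class is covered by the
  product of an Abelian variety and a variety whose tangent sheaf is a direct
  sum of strongly stable foliations with trivial determinant. The known proofs
  depend either on the minimal model program and the extension theorem for
  differential forms, or on singular Ricci-flat metrics.

  We give a short proof that needs none of these. It quotes Miyaoka's generic
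  semipositivity theorem and otherwise only classical results. The main
  observation is that Stokes' formula holds for reflexive forms, because the
  flow of a vector field preserves the smooth locus. The required extension of
  forms then follows by counting dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction and main result}

Every projective manifold of Kodaira dimension zero is expected to be birational
to a mildly singular variety with numerically trivial canonical class. When such
a variety is smooth, the theorem of Beauville and Bogomolov \cite{Bea83} says
that a finite étale cover is a product of a torus, of Calabi-Yau manifolds and of
irreducible symplectic manifolds. Greb, Kebekus and Peternell proved an
infinitesimal version for singular varieties. It was the starting point of the
work \cite{Dru18, GGK19, HP19} that led to a product decomposition in the
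singular case.

\subsubsection*{Main result}

This paper gives a new proof of their theorem.

\begin{thm}[{Decomposition of the tangent sheaf, \cite[Thm.~1.3]{GKP16}}]\label{thm:main}
  Suppose that $X$ is a normal complex projective variety whose singularities
  are canonical, and that $K_X \equiv 0$. One can then find an Abelian variety
  $A$, a projective variety $\wtilde X$ with canonical singularities, a finite
  cover $A \times \wtilde X \to X$ that is étale in codimension one, and a
  splitting $\sT_{\wtilde X} = \bigoplus \sE_i$ with the following properties.
  \begin{enumerate}
  \item\label{il:1} Each $\sE_i$ is saturated and integrable, and $\det \sE_i
    \cong \sO_{\wtilde X}$.
  \item\label{il:2} For every finite cover $g : \what X \to \wtilde X$ that is
    étale in codimension one, each $(g^*\sE_i)^{**}$ is slope-stable for every
    ample polarisation of $\what X$.
  \item\label{il:3} Every such cover satisfies $h^1\bigl(\what X, \sO_{\what
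      X}\bigr) = 0$.
  \end{enumerate}
\end{thm}

\subsubsection*{Earlier proofs}

The original proof starts from the semistability of $\sT_X$, a consequence of
Miyaoka's theorem. To get from semistability to Theorem~\ref{thm:main}, it quotes
five further results:
\begin{enumerate}
\item[(a)] the extension theorem for differential forms \cite{GKKP11}, whose
  proofs use the minimal model program or Hodge modules \cite{KS21, Par23};
\item[(b)] the existence of $\bQ$-factorialisations \cite{BCHM10};
\item[(c)] the pseudoeffectivity of rank-one quotients of $\Omega^p$ \cite{CP11,
    CP19};
\item[(d)] Kawamata's theorem that $K_X$ is torsion and that the Albanese map is
  an étale-trivial bundle \cite{Kaw85};
\item[(e)] Demailly's integrability theorem \cite{Dem02}.
\end{enumerate}

A second approach is due to Guenancia \cite{Gue16} and was developed in
\cite{GGK19, CGGN22}; see \cite{Gue25} for a recent account. It rests on the
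singular Ricci-flat metrics of \cite{EGZ09}, and on estimates for the
Monge-Ampère equations that approximate them on a resolution. Campana's
simplified proof of the product decomposition \cite{Cam21} also starts from these
metrics. The analytic approach gives further information, on holonomy and on
Kähler spaces, which we do not recover.

The proof below uses none of (a)--(e), and no Monge-Ampère equation. We replace
(a) and (e) by an integration by parts. We replace (b) and (c) by applying
Miyaoka's inequality to one additional nef divisor. The part of (d) that is
needed is proved directly.

We keep the plan of \cite{GKP16}: split off an Abelian variety, show that
destabilising subsheaves have torsion determinant, split them off by means of a
complementary form, and maximise the number of summands. Other borrowed ideas are
credited where they occur. As far as we know, the arguments of
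Sections~\ref{ssec:stokes}, \ref{ssec:ext} and \ref{sec:torsion} are new.

\subsubsection*{Other results}

Theorem~\ref{thm:main} needs the extension theorem only in the following global
case. The statement is contained in \cite{GKKP11}, but it turns out to have a
one-page proof.

\begin{prop}[Extension of global forms, Proposition~\ref{prop:ext}]
  Let $X$ be a projective variety with canonical singularities and $\omega_X
  \cong \sO_X$. Then every regular $p$-form on $X_{\reg}$ is closed and extends
  to any resolution of $X$.
\end{prop}

The reason is that Stokes' formula concerns forms of degree $2n-1$, where $n =
\dim X$. These involve only holomorphic forms of degrees $n$ and $n-1$, which on
$X$ amount to functions and vector fields.

\subsubsection*{Outline of the paper}

Section~\ref{sec:known} collects the results that we quote.
Section~\ref{sec:forms} shows that saturated subsheaves of $\sT_X$ with trivial
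determinant are integrable direct summands. Section~\ref{sec:alb} splits off the
Abelian factor, and Section~\ref{sec:torsion} shows that subsheaves of degree
zero have torsion determinant. Theorem~\ref{thm:main} follows in
Section~\ref{sec:proof}.

\subsubsection*{Global conventions}

Varieties are irreducible and defined over $\bC$. A \emph{canonical variety} is a
normal projective variety $X$ with canonical singularities. We write $n = \dim X$
and $q(X) = h^1(X, \sO_X)$. A \emph{cover} is a finite surjective morphism of
normal varieties that is étale in codimension one, and $f^{[*]}\sF :=
(f^*\sF)^{**}$. Resolutions are projective, and isomorphic over $X_{\reg}$. A
\emph{reflexive $p$-form} is an element of $H^0\bigl(X, \Omega^{[p]}_X\bigr) =
H^0\bigl(X_{\reg}, \Omega^p_{X_{\reg}}\bigr)$. A \emph{polarisation} is a tuple
$h = (H_1, \dots, H_{n-1})$ of ample divisors, and $\deg_h \sF := c_1(\sF) \cdot
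H_1 \cdots H_{n-1}$.

\section{Standard facts on canonical varieties}\label{sec:known}

We use Hodge theory on projective manifolds and the basic theory of Abelian
varieties freely. The other results that we quote are the following.

\begin{fact}[{Covers, \cite[2.52, 5.20]{KM98}}]\label{fact:cover}
  If $f : X' \to X$ is a cover of a canonical variety, then $X'$ is canonical,
  $K_{X'} = f^*K_X$ and $\sT_{X'} = f^{[*]}\sT_X$. The trace map shows that
  $q(X') \geq q(X)$. If a reflexive sheaf $\sL$ of rank one is torsion in the
  class group of $X$, then $f^{[*]}\sL \cong \sO_{X'}$ for a suitable cover $f$.
\end{fact}

\begin{fact}[{Rational singularities, \cite[2.68, 5.22]{KM98}}]\label{fact:rat}
  If $\pi : Y \to X$ is a resolution of a canonical variety, then $R\pi_*\sO_Y =
  \sO_X$ and $R\pi_*\omega_Y = \omega_X$. In particular $q(Y) = q(X)$, and the
  Albanese map of $Y$ factors through $X$, \cite[Lem.~8.1]{Kaw85}.

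  A two-dimensional rational local ring has finite class group,
  \cite[Prop.~17.1]{Lip69}. Since $X_{\sing}$ has only finitely many components,
  every Weil divisor on $X$ has a positive multiple that is Cartier outside a
  closed set of codimension at least three.
\end{fact}

\begin{fact}[Picard and automorphism groups]\label{fact:groups}
  Let $X$ be normal and projective. Then $\Pic^0(X)$ is an Abelian variety of
  dimension $q(X)$, and contains a positive power of every numerically trivial
  line bundle, \cite[\S\S 9.5--9.6]{Kle05}. The group $\Aut^0(X)$ is algebraic,
  with Lie algebra $H^0(X, \sT_X)$, \cite{MO67}. If $X$ is not uniruled, then
  $\Aut^0(X)$ contains neither $\mathbb G_a$ nor $\mathbb G_m$, so it is an
  Abelian variety by Chevalley's structure theorem.
\end{fact}

\begin{thm}[{Generic semipositivity, \cite[Cor.~8.6]{Miy87}}]\label{thm:miyaoka}
  Let $Y$ be a projective manifold of dimension $n \geq 2$ that is not uniruled.
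  For every coherent subsheaf $\sF \subseteq \sT_Y$ and all nef divisors $M_1,
  \dots, M_{n-1}$, one has $c_1(\sF) \cdot M_1 \cdots M_{n-1} \leq 0$. \qed
\end{thm}

\begin{rem}\label{rem:uniruled}
  Miyaoka proves that $\Omega^1_Y$ is nef on general complete intersection curves
  of high degree. This gives the inequality for ample $M_i$, and the nef case is
  a limit. If $Y$ resolves a canonical variety $X$ with $K_X \equiv 0$, then
  $K_Y$ is numerically equivalent to an effective $\bQ$-divisor, so $X$ and $Y$
  are not uniruled.
\end{rem}

\begin{thm}[{Lefschetz theorem, \cite[Part~II, \S 1.2]{GM88}, \cite{HL85}}]\label{thm:lefschetz}
  Let $U \subset \bP^N$ be a smooth, locally closed subvariety of dimension at
  least three. For a general hyperplane $H$, the restriction $H^2(U, \bQ) \to
  H^2(U \cap H, \bQ)$ is injective. \qed
\end{thm}

\section{Differential forms and complementary sheaves}\label{sec:forms}

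\subsection{Stokes' formula on the smooth locus}\label{ssec:stokes}

In Sections~\ref{ssec:stokes} and \ref{ssec:ext}, let $X \subset \bP^N$ be a
canonical variety with $\omega_X \cong \sO_X$, and let $\sigma$ be a generator of
$\omega_X$. Since $\sigma$ extends holomorphically to a resolution, $\sigma
\wedge \overline\sigma$ has finite mass on $X_{\reg}$.

\begin{lem}[Stokes' formula for reflexive forms]\label{lem:stokes}
  Let $\alpha$ and $\alpha'$ be reflexive forms on $X$, and let $\beta$ be a
  $\mathcal C^\infty$ form on $\bP^N$. If the three degrees add up to $2n-1$,
  then
  $$
  \int_{X_{\reg}} d\bigl( \beta \wedge \alpha \wedge \overline{\alpha'} \bigr) = 0,
  $$
  and the integral converges absolutely.
\end{lem}

\begin{proof}
  We write the integrand as a divergence, and then use the flow.

  \step{Step 1: Reduction to a vector field} By a partition of unity, we may
  assume that $\beta = \phi \, dz_I \wedge d\overline z_J$, where $\phi$ has
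  compact support in an affine chart $\bC^N$. Set $V := X \cap \bC^N$. The form
  $\beta \wedge \alpha \wedge \overline{\alpha'}$ vanishes on $V_{\reg}$ unless
  its type is $(n-1,n)$ or $(n,n-1)$. After conjugating, we may assume the
  former. Then
  $$
  dz_I \wedge \alpha = \iota_\xi \sigma \quad\text{and}\quad dz_J \wedge \alpha' = u \sigma
  $$
  for a regular vector field $\xi$ and a regular function $u$ on $V_{\reg}$. As
  $V$ is normal and affine, $u$ and the functions $\xi(z_j)$ are restrictions of
  polynomials. So $\xi$ extends to a polynomial vector field on $\bC^N$. Being
  tangent to $V_{\reg}$, it maps the ideal of $V$ into itself. Absorbing $\pm
  \overline u$ into $\phi$, we are left with the integrand
  \begin{equation}\label{eq:div}
    d\bigl( \phi \cdot \iota_\xi\sigma \wedge \overline\sigma \bigr) =
    \bigl( \xi(\phi) \cdot \sigma + \phi \cdot L_\xi \sigma \bigr) \wedge \overline\sigma .
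  \end{equation}

  \step{Step 2: The flow} Let $B \subset \bC^N$ be an open ball containing $\supp
  \phi$. For $t$ in a small disc $\mathbb D \subset \bC$ about $0$, the flow
  $\Phi_t$ of $\xi$ is defined on $B$, the set $\Phi_t(B)$ contains $\supp \phi$,
  and the functions $\phi \circ \Phi_t$ are supported in a fixed compact subset
  of $B$. Since $\xi$ preserves the ideal of $V$, the flow restricts to
  biholomorphisms $V \cap B \to V \cap \Phi_t(B)$. These identify the smooth
  loci. Writing $\Phi_t^*\sigma = j_t \cdot \sigma$, a change of variables gives
  \begin{equation}\label{eq:flow}
    \int_{V_{\reg} \cap B} (\phi \circ \Phi_t) \, |j_t|^2 \, \sigma \wedge \overline\sigma
    = \int_{V_{\reg}} \phi \, \sigma \wedge \overline\sigma
    \qquad \text{for all } t \in \mathbb D.
  \end{equation}
  The function $j$ is holomorphic on $\mathbb D \times (V_{\reg} \cap B)$, and
  extends to $\mathbb D \times (V \cap B)$ by normality. Hence $(\phi \circ
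  \Phi_t)|j_t|^2$ and its first derivatives in $t$ and $\overline t$ are
  uniformly bounded for small $t$. As $\sigma \wedge \overline\sigma$ has finite
  mass, we may apply $\partial/\partial t$ at $t = 0$ under the integral sign.
  The left side of \eqref{eq:flow} becomes the integral of \eqref{eq:div}, and
  the right side becomes zero.
\end{proof}

\begin{rem}
  That vector fields preserve the singular locus is classical, see \cite{Sei67}.
  Their flows were used in \cite{GKK10} to extend forms of degree $n-1$ to a
  resolution. Lemma~\ref{lem:stokes} brings the same fact to bear on forms of
  every degree.
\end{rem}

\subsection{Extension of global forms}\label{ssec:ext}

\begin{prop}[Extension of global forms]\label{prop:ext}
  Let $X$ be a canonical variety with $\omega_X \cong \sO_X$, and let $Y \to X$
  be a resolution. Then every reflexive form on $X$ is closed, and the
  restriction map $H^0\bigl(Y, \Omega^p_Y\bigr) \to H^0\bigl(X,
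  \Omega^{[p]}_X\bigr)$ is bijective for all $p$.
\end{prop}

\begin{proof}
  The case $p = n$ is clear, so assume that $k := n - p \geq 1$. Let $\kappa$ be
  the Fubini-Study form of $\bP^N$. For a reflexive form $\alpha$ of any degree
  $m$, the form $i^{m^2} \kappa^{n-m} \wedge \alpha \wedge \overline\alpha$ is
  non-negative, and positive wherever $\alpha \neq 0$. Thus
  \begin{equation}\label{eq:pos}
    \int_{X_{\reg}} \kappa^{n-m} \wedge \alpha \wedge \overline\alpha = 0
    \quad\Longrightarrow\quad \alpha = 0.
  \end{equation}
  Let $\eta$ be a reflexive $p$-form.

  \step{Step 1: Closedness} We have $\kappa^{k-1} \wedge d\eta \wedge
  \overline{d\eta} = d\bigl( \kappa^{k-1} \wedge \eta \wedge \overline{d\eta}
  \bigr)$. Lemma~\ref{lem:stokes} and \eqref{eq:pos} give $d\eta = 0$.

  \step{Step 2: A Lefschetz map} The wedge product with $\eta$ is a sheaf
  morphism $\Omega^k_{\bP^N} \to \omega_X$. Let $\lambda(\eta)$ be the image of
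  the class $[\kappa^k] \in H^k\bigl(\bP^N, \Omega^k_{\bP^N}\bigr)$ under this
  morphism. We claim that the linear map
  $$
  \lambda : H^0\bigl(X, \Omega^{[p]}_X\bigr) \to H^k(X, \omega_X)
  $$
  is injective.

  We work in the analytic topology. Let $\sB^b$ be the sheaf on $X$ of those
  forms on $X_{\reg}$ that can be written, locally on $X$, as $\beta \wedge
  \sigma$ with $\beta$ a $\mathcal C^\infty$ form of type $(0,b)$ on an open
  subset of $\bP^N$. Then $(\sB^\bullet, \overline\partial)$ is a complex of fine
  sheaves, and there is a natural map $\omega_X \to \sB^\bullet$. We do not need
  this complex to be a resolution. The wedge product with $\eta$ maps the
  Dolbeault resolution of $\Omega^k_{\bP^N}$ to $\sB^\bullet$. Taking
  hypercohomology, we obtain a commutative square
  $$
  \begin{CD}
    H^k\bigl(\bP^N, \Omega^k_{\bP^N}\bigr) @>{\wedge \eta}>> H^k(X, \omega_X) \\
    @V{\cong}VV @VVV \\
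    H^{k,k}\bigl(\bP^N\bigr) @>{\wedge \eta}>> H^k\bigl( \Gamma(X, \sB^\bullet) \bigr).
  \end{CD}
  $$
  Suppose that $\lambda(\eta) = 0$. Then $\kappa^k \wedge \eta$ is the
  $\overline\partial$ of a global section of $\sB^{k-1}$. By a partition of
  unity, this section equals $\beta \wedge \sigma$ for a form $\beta$ defined on
  all of $\bP^N$. For reasons of type, $\kappa^k \wedge \eta = d(\beta \wedge
  \sigma)$. Since $\eta$ is closed,
  $$
  \kappa^k \wedge \eta \wedge \overline\eta = d\bigl( \beta \wedge \sigma \wedge \overline\eta \bigr).
  $$
  Lemma~\ref{lem:stokes} and \eqref{eq:pos} give $\eta = 0$, as claimed.

  \step{Step 3: Counting dimensions} Step~2, Fact~\ref{fact:rat}, Serre duality
  and Hodge symmetry yield, in this order,
  $$
  h^0\bigl(X, \Omega^{[p]}_X\bigr) \leq h^{n-p}(X, \omega_X) = h^{n-p}(Y, \omega_Y)
  = h^p(Y, \sO_Y) = h^0\bigl(Y, \Omega^p_Y\bigr).
  $$
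  The restriction map is injective, so it is bijective.
\end{proof}

\subsection{Existence of complementary forms}

For the sake of Section~\ref{sec:alb}, the next statement assumes only numerical
triviality of $\omega_X$.

\begin{lem}[Complementary forms]\label{lem:compl}
  Let $X$ be a canonical variety such that $\omega_X$ is invertible and
  numerically trivial. Let $\pi : Y \to X$ be a resolution and $\eta \in
  H^0\bigl(Y, \Omega^p_Y\bigr)$ a non-zero form. Then there is a section $\mu$ of
  $\Omega^{n-p}_X \otimes \omega_X^{-1}$ over $X_{\reg}$ with $\eta \wedge \mu =
  1$.
\end{lem}

\begin{proof}
  Set $\sL := \pi^*\omega_X$, and let $\tau : \sL \to \omega_Y$ be the natural
  map. By Fact~\ref{fact:rat} and the projection formula, $R\pi_*\tau$ is the
  identity of $\omega_X$. Hence $\tau$ induces an isomorphism $H^{n-p}(Y, \sL)
  \cong H^{n-p}(Y, \omega_Y)$. Being numerically trivial, $\sL$ carries a flat
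  Hermitian metric. By Hodge symmetry for unitary flat bundles, every class in
  $H^{n-p}(Y, \sL)$ is represented by the conjugate $\overline\mu$ of a section
  $\mu \in H^0\bigl(Y, \Omega^{n-p}_Y \otimes \sL^{-1}\bigr)$.

  The class of $\overline\eta$ in $H^p(Y, \sO_Y)$ is not zero. Serre duality
  therefore provides a section $\mu$ with $\int_Y \overline\eta \wedge
  \tau(\overline\mu) \neq 0$. In particular $\eta \wedge \mu \neq 0$. On
  $X_{\reg}$, this product is a regular function, hence a non-zero constant. It
  remains to rescale $\mu$.
\end{proof}

\begin{rem}
  For trivial $\omega_X$, this is the argument of \cite[Prop.~6.1]{GKP16}, which
  goes back to \cite{Bog74} and \cite{Pet94}. On manifolds, flat twists are used
  in a similar way in \cite{LPT18}.
\end{rem}

\subsection{Existence of complementary sheaves}

\begin{cor}[Subsheaves with trivial determinant]\label{cor:split}
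  Let $X$ be a canonical variety with $\omega_X \cong \sO_X$. Every saturated
  subsheaf $\sE \subseteq \sT_X$ with $\det \sE \cong \sO_X$ is integrable and is
  a direct summand of $\sT_X$.
\end{cor}

\begin{proof}
  Let $r$ be the rank of $\sE$; we may assume that $0 < r < n$. Let $U \subseteq
  X_{\reg}$ be the open set where $\sE$ is a subbundle. Its complement has
  codimension at least two, and $\sE$ and $\sT_X$ are reflexive. It is thus
  enough to prove both assertions over $U$.

  Contracting a generator $\sigma$ of $\omega_X$ with a generator of $\det \sE$,
  we obtain a reflexive $(n-r)$-form $\eta$. If $e_1, \dots, e_n$ is a local
  frame of $\sT_U$ whose first $r$ members span $\sE$, then $\eta$ is a unit
  times $e_{r+1}^* \wedge \dots \wedge e_n^*$. So $\sE|_U$ consists of the vector
  fields $\xi$ with $\iota_\xi \eta = 0$. By Proposition~\ref{prop:ext}, $\eta$
  is closed. For local sections $\xi$, $\xi'$ of $\sE$, Cartan's formulas then
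  give $L_\xi \eta = 0$ and
  $$
  \iota_{[\xi, \xi']} \eta = L_\xi \iota_{\xi'} \eta - \iota_{\xi'} L_\xi \eta = 0.
  $$
  Hence $\sE$ is integrable.

  By Proposition~\ref{prop:ext} again, $\eta$ extends to a resolution.
  Lemma~\ref{lem:compl} gives a reflexive $r$-form $\mu$ with $\eta \wedge \mu =
  \sigma$. In the frame above, this says that $\mu(e_1, \dots, e_r)$ is a unit.
  Consequently, the morphism
  $$
  \sT_U \to \wedge^{r-1} \sE^*|_U, \qquad \xi \mapsto (\iota_\xi \mu)|_{\sE},
  $$
  restricts to an isomorphism on $\sE|_U$. Its kernel is a complement to
  $\sE|_U$.
\end{proof}

\begin{rem}
  The idea of splitting $\sE$ off with a complementary form comes from
  \cite{Bog74}, \cite{Pet94} and \cite[Sect.~6.3]{GKP16}; see also
  \cite[Sect.~5]{LPT18}.
\end{rem}

\section{Irregularity and the Abelian factor}\label{sec:alb}

The following result is due to Kawamata. We deduce it from the case $p = 1$ of
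Lemma~\ref{lem:compl}.

\begin{prop}[{Splitting off the Abelian factor, cf.~\cite[Cor.~8.4]{Kaw85}}]\label{prop:alb}
  Let $X$ be a canonical variety with $K_X \equiv 0$. Then there is a cover $A
  \times Z \to X$, where $A$ is an Abelian variety, $Z$ is canonical with
  $\omega_Z \cong \sO_Z$, and $q(Z') = 0$ for every cover $Z' \to Z$.
\end{prop}

\begin{proof}
  The first two steps apply to any canonical variety $X$ with $K_X \equiv 0$.

  \step{Step 1: Making the canonical sheaf invertible} By
  Fact~\ref{fact:groups}, there is a number $m > 0$ such that $\sO_X(mK_X)$ lies
  in the divisible group $\Pic^0(X)$. Write $\sO_X(mK_X) \cong \sL^{\otimes m}$
  with $\sL \in \Pic^0(X)$. Then $\omega_X \otimes \sL^{-1}$ is torsion, so there
  is a cover $f : X' \to X$ on which $\omega_{X'} \cong f^*\sL$ is invertible. If
  $q(X) = 0$, then $\sL$ and $\omega_{X'}$ are trivial.

  \step{Step 2: Splitting the Albanese map} Assume that $\omega_X$ is invertible.
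  We construct an étale cover $A \times F \to X$ with $A$ Abelian of dimension
  $q(X)$.

  Let $a : X \to \Alb(X)$ be the Albanese map. The group $G := \Aut^0(X)$ is an
  Abelian variety, by Fact~\ref{fact:groups} and Remark~\ref{rem:uniruled}. By
  the rigidity lemma, $a(gx) - a(x)$ is independent of $x$. It defines a
  homomorphism $\rho : G \to \Alb(X)$.

  Let $\theta$ be a non-zero invariant $1$-form on $\Alb(X)$. Its pull-back to a
  resolution of $X$ is not zero. Since $\Omega^{n-1}_X \otimes \omega_X^{-1}
  \cong \sT_X$ over $X_{\reg}$, Lemma~\ref{lem:compl} gives a vector field $\xi
  \in H^0(X, \sT_X)$ with
  $$
  \theta\bigl(d\rho(\xi)\bigr) = (a^*\theta)(\xi) = 1.
  $$
  As $\theta$ was arbitrary, $d\rho$ and $\rho$ are surjective. By Poincaré
  reducibility, $\rho$ restricts to an isogeny $A \to \Alb(X)$ on some Abelian
  subvariety $A \subseteq G$. Let $F$ be the scheme-theoretic fibre $a^{-1}(0)$.
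  The morphism
  $$
  A \times F \to A \times_{\Alb(X)} X, \qquad (g,x) \mapsto (g, gx),
  $$
  is an isomorphism, with inverse $(g,x) \mapsto (g, g^{-1}x)$. So $A \times F
  \to X$ is finite and étale. Replace $F$ by one of its connected components.

  \step{Step 3: End of proof} Among all covers $A \times Z \to X$ with $A$
  Abelian, possibly a point, choose one for which $\dim A$ is maximal. The
  product is canonical with numerically trivial canonical class, and hence so is
  $Z$. Suppose that $q(Z') > 0$ for some cover $Z' \to Z$. Irregularity does not
  drop under covers, so Steps~1 and 2 give a cover $A' \times F \to Z'$ with
  $\dim A' > 0$. The cover $(A \times A') \times F \to X$ then contradicts
  maximality. Thus all covers of $Z$ have irregularity zero. By Step~1, we may
  replace $Z$ by a cover with trivial canonical sheaf.
\end{proof}

\begin{rem}
  For manifolds, the use of $\Aut^0(X)$ in Step~2 is classical. For singular
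  varieties it appears in work of Xu \cite{Xu16}, who takes the torsion of $K_X$
  as known, and in \cite[Thm.~4.1]{CGGN22}, where vector fields and $1$-forms are
  matched by the singular Ricci-flat metric.
\end{rem}

\section{A criterion for torsion determinants}\label{sec:torsion}

The determinant of a subsheaf of $\sT_X$ is given by a Weil divisor $D$ that need
not be $\bQ$-Cartier. Instead of passing to a $\bQ$-factorial model, we use the
nef divisor defined by the linear system $|mH_1 - kD|$, and compute on a surface.

\begin{prop}[Subsheaves of degree zero]\label{prop:torsion}
  Let $X$ be a canonical variety of dimension $n \geq 2$ with $K_X \equiv 0$ and
  $q(X) = 0$. Let $h = (H_1, \dots, H_{n-1})$ be a polarisation and $\sE
  \subseteq \sT_X$ a non-zero coherent subsheaf. Then $\deg_h \sE \leq 0$. If
  equality holds, then $\det \sE$ is torsion in the class group of $X$.
\end{prop}

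\begin{proof}
  We may assume that the $H_i$ are very ample. Write $\det \sE = \sO_X(D)$.

  \step{Step 1: Choice of a resolution} By Fact~\ref{fact:rat}, there is a number
  $k > 0$ such that $kD$ is Cartier outside a closed set $W \subseteq X_{\sing}$
  of codimension at least three in $X$. Choose $m$ such that the coherent sheaf
  $\sO_X(mH_1 - kD)$ is globally generated. Its sections define a morphism from
  $X \setminus W$ to a projective space. Resolving the closure of the graph, we
  obtain a resolution $\pi : Y \to X$ and a basepoint-free divisor $M$ on $Y$
  with
  $$
  M \sim \pi^*(mH_1 - kD) \quad \text{over } X \setminus W.
  $$
  Extend $\sE|_{X_{\reg}}$ to a coherent subsheaf $\sE' \subseteq \sT_Y$, and
  write $\det \sE' = \sO_Y(D')$, where $D'$ agrees with $D$ over $X_{\reg}$. Two
  applications of Theorem~\ref{thm:miyaoka} give
  \begin{align}
    \deg_h \sE = D' \cdot \pi^*H_1 \cdot \pi^*H_2 \cdots \pi^*H_{n-1} & \leq 0, \label{eq:m1} \\
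    D' \cdot M \cdot \pi^*H_2 \cdots \pi^*H_{n-1} & \leq 0. \label{eq:m2}
  \end{align}
  This proves the first assertion. Assume from now on that $\deg_h \sE = 0$.

  \step{Step 2: Restriction to a surface} Let $S \subseteq X$ be cut out by
  general members of $|H_2|, \dots, |H_{n-1}|$, with $S = X$ if $n = 2$. Then $S$
  avoids $W$ and meets $X_{\sing}$ in a finite set. By Bertini's theorem, $S' :=
  \pi^{-1}(S)$ is a smooth irreducible surface. Let $H$ and $\Delta$ be the
  pull-backs to $S'$ of the classes of $H_1$ and $kD$, both of which are Cartier
  near $S$. Then $H^2 > 0$ and $M|_{S'} \sim mH - \Delta$.

  The class $kD'|_{S'} - \Delta$ is a combination of curves lying over $S \cap
  X_{\sing}$. These are contracted by $\pi$, so they are orthogonal to $H$ and
  $\Delta$. Equality in \eqref{eq:m1} and the inequality \eqref{eq:m2} therefore
  become
  $$
  \Delta \cdot H = 0 \quad\text{and}\quad -\Delta^2 = \Delta \cdot (mH - \Delta) \leq 0.
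  $$
  By the Hodge index theorem, $c_1(\Delta) = 0$ in $H^2(S', \bQ)$.

  \step{Step 3: Back to $X$} By Step~2, $c_1(D')$ vanishes in $H^2(S \cap
  X_{\reg}, \bQ)$. Applying Theorem~\ref{thm:lefschetz} to each of the $n-2$
  hyperplane sections, we see that it vanishes in $H^2(X_{\reg}, \bQ)$. Set $E :=
  Y \setminus X_{\reg}$. In the exact sequence
  $$
  H_{2n-2}(E, \bQ) \to H^2(Y, \bQ) \to H^2(X_{\reg}, \bQ),
  $$
  the first group is spanned by the prime divisors contained in $E$. So there are
  a number $\ell > 0$ and a divisor $E'$ supported on $E$ with $c_1(\ell D' - E')
  = 0$ in $H^2(Y, \bZ)$. Since $q(Y) = q(X) = 0$, the exponential sequence gives
  $\ell D' \sim E'$. Pushing forward to $X$, we find $\ell D \sim 0$.
\end{proof}

\begin{rem}
  On a manifold, it is standard to obtain $c_1(\sE) = 0$ by varying the
  polarisation, compare \cite[Sect.~4.1]{Gue25}. The Hodge index theorem plays
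  the same role above as in Kleiman's criterion for numerical triviality, which
  is used in \cite[Sect.~4]{GKP16}.
\end{rem}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

Let $A \times Z \to X$ be the cover given by Proposition~\ref{prop:alb}. Every
cover of $Z$ is canonical, with trivial canonical sheaf and irregularity zero. In
particular, $Z$ is not a curve. If $Z$ is a point, there is nothing left to
prove. Otherwise, Corollary~\ref{cor:split} and Proposition~\ref{prop:torsion}
apply to every cover of $Z$.

\step{Step 1: Choice of the decomposition} Consider all covers $\wtilde X \to Z$,
together with all decompositions
$$
\sT_{\wtilde X} = \sE_1 \oplus \dots \oplus \sE_s
$$
into non-zero subsheaves. Since $s \leq \dim Z$, we can choose one with $s$
maximal. The composition $A \times \wtilde X \to X$ is a cover, and
Property~(\ref{il:3}) holds.

\step{Step 2: Determinants and integrability} Fix a polarisation of $\wtilde X$.
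The degrees of the $\sE_i$ add up to zero, and none is positive by
Proposition~\ref{prop:torsion}. So they all vanish, and the same proposition
shows that each $\det \sE_i$ is torsion. Replacing $\wtilde X$ by a cover and the
$\sE_i$ by their reflexive pull-backs, we may assume that all determinants are
trivial. This does not change $s$. The $\sE_i$ are saturated because they are
direct summands, and integrable by Corollary~\ref{cor:split}. This is
Property~(\ref{il:1}).

\step{Step 3: Stability} Let $g : \what X \to \wtilde X$ be a cover and $h$ a
polarisation of $\what X$. Suppose that one of the sheaves $g^{[*]}\sE_i$, say
the first, is not $h$-stable. Its degree is zero, so it contains a saturated
subsheaf $\sS$ with $0 < \rank \sS < \rank \sE_1$ and $\deg_h \sS \geq 0$. By
Proposition~\ref{prop:torsion}, $\det \sS$ is torsion. Choose a cover $X' \to
\what X$ that trivialises it, and denote reflexive pull-backs to $X'$ by a prime.
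Then
$$
\sS' \subset \sE_1' \subseteq \sT_{X'} = \sE'_1 \oplus \dots \oplus \sE'_s .
$$
The sheaf $\sS'$ is reflexive and agrees with its saturation in $\sT_{X'}$ in
codimension one, so it is saturated. Corollary~\ref{cor:split} gives a retraction
$\sT_{X'} \to \sS'$. Its restriction to $\sE_1'$ splits $\sE_1'$ into two
non-zero summands. Thus $\sT_{X'}$ has a decomposition with $s+1$ summands,
contrary to the choice of $s$. This proves Property~(\ref{il:2}), and with it
Theorem~\ref{thm:main}. \qed

\begin{rem}[Log terminal singularities]
  Step~1 in the proof of Proposition~\ref{prop:alb} also works if $X$ is only
  klt. It produces a klt cover with invertible canonical sheaf, and such a
  variety is canonical. The proof therefore also gives the klt version of
  Theorem~\ref{thm:main}, which is known from \cite{GGK19}.
\end{rem}

\end{document}
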